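# Yrast states of a rotating Bose gas in a harmonic trap beyond L = N: range of the linear energy law and exact vortex quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ weakly interacting bosons in a symmetric harmonic trap. For a known universality class of pair forces, the ground state energy is linear in the internal angular momentum $J$ when $J\le N$. We relate the states obeying this law to a system of ordinary differential equations, and solve the system in two cases. The first gives, for large $N$ and bounded $J/N$, the exact angular momentum at which the law ends and all ground states below it. The second gives a class of isotropic interactions for which the law holds at every angular momentum. Its ground states with $J/N>2$ are twelvefold vortex quasicrystals in the large-$N$ limit.

## I. Introduction

A trapped Bose gas takes up angular momentum by forming vortices. The basic objects in this process are the yrast states, which have the lowest energy at given angular momentum $L$. At weak coupling they are found by diagonalizing the interaction within one degenerate oscillator level [1,2].

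For attractive contact forces, the yrast states describe rotation of the center of mass [1]. For repulsive contact forces and $L\le N$, Bertsch and Papenbrock found numerically that the energy is linear in $L$ and proposed the wave functions [3]. These were then shown to be eigenstates [4]. Hussein and Vorov proved that they are ground states for a whole universality class of forces [5], and this was extended to other potentials and dimensions in [6].

All these results on repulsive forces stop at $L=N$. Between this point and the Laughlin regime, one has mean-field asymptotics, trial functions and numerical studies [7–9]. We know of no exact large-$N$ yrast states with internal rotation in the range $N<L\ll N^2$ for a nontrivial pair force. Quantum quasicrystals have recently been studied in other systems by approximate and numerical methods [10].

In this work we continue the exact solution past $L=N$. Interactions are classified by the set of their positive control eigenvalues $\lambda_m$, defined below. When this set is infinite, $N$ is large and $L/N$ is bounded, we obtain three results.

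1. The number of ground states obeying the linear law is determined by a system of ordinary differential equations.
2. If $\lambda_4>0$, the law ends exactly at internal angular momentum $N+6(k-1)$, with an explicit $k\in\{1,2,\dots,\infty\}$. We give a basis of the ground states.
3. For a class with $\lambda_4=0$, all ground states are built from two triangular vortex lattices twisted by $30^\circ$.

For $k=\infty$, and for the class in item 3, the energy formula holds for every $N\ge7$ and every $L$.

Section II recalls the decomposition of the Hamiltonian. Sections III and IV reduce the problem to differential equations, and Section V collects identities for the sigma function. The ground states are derived in Sections VI and VII, and their vortex structure in Section VIII. Section IX treats examples, and Section X concludes.

## II. The projected interaction and the linear law

We use oscillator units and omit the factor $\exp(-\sum|z_i|^2/2)$. A state is then a symmetric homogeneous polynomial of degree $L$ in the complex coordinates $z_i$.

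Put $Z=\sum z_i/N$ and $\tilde z_i=z_i-Z$. Eigenstates can be chosen as $Z^v\Psi$, where $\Psi$ is translation invariant and has degree $J=L-v\ne1$. The interaction energy does not depend on $v$. Following [5], the lowest states at given $L$ and $v$ are called generalized yrast states.

Let $P_m^{ij}$ project on relative angular momentum $m$ of the pair $ij$. Only even $m$ occur, and the projected interaction is

$$\tilde V=\sum_{i<j}\sum_m u_mP^{ij}_m,\qquad u_m=\int_0^\infty dt\,e^{-t}\frac{t^m}{m!}V(\sqrt{2t}).\tag{1}$$

As in quantum Hall theory [11], we allow any real sequence of pseudopotentials $u_m$. The identity $\sum_{i<j}\sum_m mP_m^{ij}=NJ/2$ gives the decomposition of [5],

$$\tilde V=\frac{N(N-1)}2u_0-\frac N4(u_0-u_2)J+V_S,\qquad V_S=\sum_{i<j}\sum_{m\ge4}\lambda_mP^{ij}_m,\tag{2}$$

where $\lambda_m=u_m-u_0+\frac m2(u_0-u_2)$.

Throughout, we assume $\lambda_m\ge0$, which defines the universality class. Let $S$ be the set of even $m\ge4$ with $\lambda_m>0$. Since $V_S\ge0$, all energies in the sector $(L,v)$ are at least

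$$\mathcal E_0=L+N+\frac{N(N-1)}2u_0-\frac N4(u_0-u_2)(L-v).\tag{3}$$

We call a translation-invariant $\Psi$ with $V_S\Psi=0$ a *zero mode*, and write $d(N,J)$ for the dimension of the space of zero modes. The *linear law* (3) gives the ground state energy exactly when $d(N,J)>0$. If $u_0\ge u_2$ and $d(N,L)>0$, its value at $v=0$ is the ordinary yrast energy. The result of [5] is that $d(N,J)>0$ for $J\le N$, $J\ne1$.

## III. Zero modes and Hirota polynomials

It is convenient to treat all particle numbers at once, using a duality of the kind familiar for quantum Hall states [12]. Let $A=\mathbb C[f_0,f_1,\dots]$, where $f_n$ stands for the $n$th derivative of a function $f$, so that $\partial f_n=f_{n+1}$. The monomial $f_{n_1}\cdots f_{n_N}$ has degree $N$ and weight $\sum n_i$. We identify it with the average of $z_1^{n_1}\cdots z_N^{n_N}$ over permutations.

Then $\partial$ is multiplication by $\sum z_i$. Up to conjugation and normalization, the scalar product is the pairing

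$$\langle X,\Psi\rangle=X(\partial_1,\dots,\partial_N)\Psi\big|_{z=0}.$$

The polynomial $(z_1-z_2)^m$ becomes the Hirota polynomial $h_m$ [13], defined by

$$f(z+w)f(z-w)=\sum_m h_m\frac{w^m}{m!}.\tag{4}$$

The range of $V_S$ is spanned by the symmetrized products $(z_1-z_2)^m(z_1+z_2)^nz_3^{n_3}\cdots z_N^{n_N}$ with $m\in S$. It is therefore the corresponding graded part of the ideal $I$ generated by all $\partial^nh_m$, $m\in S$.

Let $A^0_{N,J}$ be the translation-invariant part of $A$ of degree $N$ and weight $J$. The Hermitian operator $V_S$ preserves it. Hence the zero modes are the translation-invariant states that pair to zero with $I\cap A^0_{N,J}$, and

$$d(N,J)=\dim\big(\text{image of }A^0_{N,J}\text{ in }M\big),\qquad M=A/I.\tag{5}$$

Now put $q=2(\log f)''$, so that $A[f_0^{-1}]=\mathbb C[f_0^{\pm1},f_1/f_0,q,q',\dots]$. Translation invariance of $X$ means invariance under $f\to e^{\eta z}f$. Equivalently, $X/f_0^N$ is a polynomial in $q,q',\dots$. In particular, $H_m=h_m/f_0^2$ is given by

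$$\sum_mH_m\frac{w^m}{m!}=e^{\Phi},\qquad \Phi=\sum_{k\ge1}q^{(2k-2)}\frac{w^{2k}}{(2k)!}.\tag{6}$$

The first members are

$$H_2=q,\qquad H_4=q''+3q^2,\qquad H_6=q^{(4)}+15qq''+15q^3.$$

The differential equations $H_m=0$, $m\in S$, define the ring

$$R=\mathbb C[q,q',\dots]/(\partial^nH_m:\ m\in S,\ n\ge0).$$

Let $W_{N,J}\subset R$ be the image of $A^0_{N,J}$ under $X\mapsto X/f_0^N$. An element of $A^0_{N,J}$ has zero image precisely when its class in $M$ is annihilated by a power of $f_0$. Thus $d(N,J)\ge\dim W_{N,J}$.

We shall use a simple *raising rule*. If $Y=X/f_0^N$, then $Y$ and $Y'$ are represented in degree $N+1$ by $f_0X$ and $f_0\partial X-Nf_1X$.

Finally, for $f$ analytic at the origin, define the projected condensate

$$\Psi_J[f]=\Big[\prod_{i=1}^Nf(\tilde z_i)\Big]_{\text{degree }J}.\tag{7}$$

Differences $\partial_i-\partial_j$ annihilate $Z$, so $\langle X,\Psi_J[f]\rangle=X[f](0)$ for $X\in A^0_{N,J}$. Every solution of $h_m=0$, $m\in S$, therefore gives a zero mode or zero. The choice $f=z+1$ gives the states of [3–6].

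## IV. Completeness at large particle number

We next show that the differential equations miss no states. Assume that $S$ is infinite, with elements $m_0<m_1<\dots$, so that $m_j\ge2j+4$.

**Reduction to finitely many orbitals.** The relations of weight $n$ are

$$\partial^{n-m}h_m=\sum_{i=0}^nC_i(m)f_if_{n-i},\qquad \sum_iC_i(m)s^i=(1+s)^n\Big(\frac{1-s}{1+s}\Big)^m.$$

Here $C_i=C_{n-i}$, and $C_i(m)$ is a polynomial in $m$ with leading term $(-2m)^i/i!$. For $n\ge m_j$, the matrix $C_i(m_r)$ with $0\le i,r\le j$ is invertible by the Vandermonde argument. Eliminating the terms with $i<j$, we obtain in $M$

$$f_jf_n\in\operatorname{span}\{f_if_{n+j-i}:\ j<i<n\}\qquad(n\ge m_j).\tag{8}$$

Each use of (8) lowers the sum of the squared indices of a monomial. For $N\ge2$, every monomial thus reduces to monomials whose indices are all below $m_j$, where $j$ is their smallest index.

If the weight is at most $\ell N$, then $j\le\ell$. All these graded parts of $M$ therefore lie in the finitely generated subring $M'$ generated by the $f_n$ with $n<m_{\lfloor\ell\rfloor}$.

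**Elements annihilated by a power of $f_0$.** Let $T\subset M$ be the ideal of these elements. We claim that each of them is annihilated by a power of every $f_j$. The argument is a standard one in differential algebra [14].

By (8) and induction on $n$, the ring $M[f_j^{-1}]$ is finitely generated. Let $T_j$ be its ideal of elements annihilated by a power of $f_0$. It is finitely generated, so $f_0^pT_j=0$ for some $p\ge1$. It is closed under $\partial$, because $f_0^pt=0$ implies $f_0^{p+1}\partial t=0$. Its annihilator $\mathfrak b$ is then also closed under $\partial$, and contains $f_0^p$. Now

$$\partial^{pi}(f_0^p)=\frac{(pi)!}{(i!)^p}f_i^p+\text{terms containing one of }f_0,\dots,f_{i-1}.$$

By induction, every $f_i$ is nilpotent modulo $\mathfrak b$. Since $f_j$ is invertible, $\mathfrak b$ is the whole ring and $T_j=0$. This proves the claim.

The graded ideal $T\cap M'$ of $M'$ has finitely many generators, each annihilated by a power of each generator of $M'$. It is therefore finite-dimensional, and vanishes in all sufficiently high degrees. Together with (5), this gives the general result.

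**Theorem 1.** *Let $S$ be infinite and $\ell>0$. There is $N_0=N_0(S,\ell)$ such that*

$$d(N,J)=\dim W_{N,J}\qquad\text{for }N\ge N_0,\ J\le\ell N.$$

*Suppose also that no nonzero element of $R$ vanishes on a given family of solutions $f$. Then, in the same range, the $\Psi_J[f]$ from that family span all zero modes.*

For the last statement, note that an $X$ pairing to zero with all these $\Psi_J[f]$ has zero image in $W_{N,J}$. It then lies in $I$, and pairs to zero with every zero mode.

## V. The equianharmonic sigma function

Let $\sigma(z;g)$ and $\wp(z;g)$ be the Weierstrass functions with invariants $g_2=0$, $g_3=g$ [15]. For $g\ne0$ their lattice is triangular, while $\sigma(z;0)=z$. For $f=\sigma(z-a;g)$, the function $q$ equals $x=-2\wp(z-a;g)$, and

$$x''=-3x^2,\qquad x'^2+2x^3=-4g.\tag{9}$$

These are all the solutions of $H_4=0$, apart from $x=0$. We include the latter by allowing $\sigma(z-a;0)$ to be replaced by $1$. The bilinear form of this equation is classical [16].

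The addition theorem reads $\sigma(z+w)\sigma(z-w)=\sigma(z)^2\sigma(w)^2[\wp(w)-\wp(z)]$. By homogeneity, $\sigma^2\wp=\alpha(gw^6)$ and $\sigma^2=w^2\beta(gw^6)$ at the point $w$, with

$$\alpha(t)=1+\frac t{30}+\dots,\qquad\beta(t)=1-\frac t{420}+\dots.$$

Hence, for $q=x$,

$$e^\Phi=\alpha(gw^6)+\tfrac12xw^2\beta(gw^6),\tag{10}$$

and

$$H_{6j}=c_{6j}g^j,\qquad H_{6j+2}=c_{6j+2}g^jx,\qquad H_{6j+4}=0,\tag{11}$$

with $c_0=c_2=1$ and $c_6=24$.

We need to know that none of the $c_m$ in (11) vanishes. This follows from congruences of Kummer type (cf. [17]), which we derive directly. By (9),

$$(x^n)''=-n(2n+1)x^{n+1}-4gn(n-1)x^{n-2}.$$

All even derivatives of $x$ thus lie in $\mathbb Z[x,g]$. In particular,

$$x^{(4)}=30x^3+24g,\qquad x^{(6)}=-630x^4-720gx.$$

Continuing modulo 13 gives $x^{(8)}\equiv8x^5+4gx^2$ and $x^{(10)}\equiv2x^6+9gx^3+7g^2$. We arrive at

$$x^{(6)}\equiv gx\pmod 7,\qquad x^{(12)}\equiv5g^2x\pmod{13}.\tag{12}$$

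Suppose now that $q^{(p-1)}\equiv\kappa q$ modulo an odd prime $p$, with $\partial\kappa=0$. We read congruences between series on the coefficients of $w^n/n!$. Equation (6) gives $\partial_w^p\Phi\equiv\kappa\,\partial_w\Phi$.

In Faà di Bruno's formula for $\partial_w^pe^\Phi$, all terms have coefficients divisible by $p$, except $\partial_w^p\Phi$ and $(\partial_w\Phi)^p$. The latter is divisible by $p!$, because $\partial_w\Phi$ has no constant term. Thus $\partial_w^pe^\Phi\equiv\kappa\,\partial_we^\Phi$, that is,

$$H_{m+p-1}\equiv\kappa H_m\pmod p\qquad(m\ge1).\tag{13}$$

For $p=7$ we obtain $c_{6j+2}\equiv1$ and $c_{6j+6}\equiv3$. All the coefficients $c_m$ in (11) are therefore nonzero.

## VI. Generalized yrast states for $\lambda_4>0$

Let $4\in S$. The relation $H_4=0$ and its derivatives leave the ring $\mathbb C[q,q']$, in which $g=-(q'^2+2q^3)/4$ has weight 6. Put $e_0=1$ and $e_n=q^{(n-2)}$ for $n\ge2$.

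This ring is free over $\mathbb C[g]$, with one generator $q^a$ or $q^aq'$ in each weight $n\ne1$. No $e_n$ vanishes modulo $g$, as the solution $q=-2/z^2$ shows. The elements $g^je_n$, of weight $6j+n$, therefore form a basis.

For $N\ge2$, the image of $A^0_{N,J}$ in $\mathbb C[q,q']$ is spanned by the basis elements of weight $J$ with $n\le N$. There are two inclusions to check.

- Each such element occurs. For $n=0,2$ it is a nonzero multiple of $H_{6j}$ or $H_{6j+2}$, and the raising rule gives the others.
- No other element occurs. For $f=\sigma(z;g)$ with $g\ne0$, the function $X[f]$ is entire, so $X/f^N$ has a pole of order at most $N$ at the origin. But $g^je_n$ has a pole of order exactly $n$, and the $n$ are distinct at fixed weight.

Let $m_*$ be the smallest element of $S$ not congruent to 4 modulo 6, with $m_*=\infty$ if there is none. By (11), the remaining relations generate the ideal $(g^k)$ if $m_*=6k$, and $g^k(q,q')$ if $m_*=6k+2$. Each of these ideals is closed under $\partial$ and contains all later $H_m$. It is spanned by the $g^je_n$ with $6j+\min(n,2)\ge m_*$.

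A basis of $W_{N,J}$ is thus labeled by the integers $j\ge0$ with

$$J-6j\in\{0,2,3,\dots,N\},\qquad\min(J,\,6j+2)<m_*.\tag{14}$$

To obtain the wave functions, expand

$$\Psi_J[\sigma(z+1;g)]=\sum_{j\ge0}g^j\,\Psi_{J,j}.\tag{15}$$

If $X$ has image $g^{j'}e_n$, its pairing with (15) is $g^{j'}$ times a series in $g$ with nonzero constant term. The pairing with the $\Psi_{J,j}$ is therefore triangular with nonzero diagonal.

At fixed $J$, the basis elements in the ideal have larger $j'$ than every $j$ allowed by (14). The allowed $\Psi_{J,j}$ are consequently independent and pair to zero with the ideal. Theorem 1 now gives the following.

**Theorem 2.** *Let $\lambda_4>0$, $N\ge2$ and $k=\lfloor m_*/6\rfloor$. The states $Z^v\Psi_{J,j}$, with $J=L-v$ and $j$ obeying (14), are independent generalized yrast states of energy (3). For $N\ge7$, such a $j$ exists exactly when $J\ne1$ and*

$$J\le N+6(k-1).\tag{16}$$

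*If $S$ is infinite, $N\ge N_0(S,\ell)$ and $J\le\ell N$, these states form a basis of all states of energy (3) in the sector $(L,v)$. In this range the linear law therefore fails whenever (16) fails.*

The bound (16) follows because the intervals $6j+2\le J\le6j+N$, $0\le j<k$, leave no gaps for $N\ge7$. They also contain the extra value $J=6k$ allowed when $m_*=6k+2$. The $j=0$ states are those of [5]. For $m_*=\infty$, the law holds at all angular momenta.

## VII. The dodecagonal class

We turn to interactions with

$$S\subset\bar S=\{m:\ m\equiv6\text{ or }10\pmod{12}\}.$$

Consider the family

$$f(z)=Ce^{\eta z}\,\sigma(z-a;g)\,\sigma(z-b;-g),\tag{17}$$

where, for $g=0$, either sigma factor may be replaced by $1$. Here $q=x+y$, with $x$ and $y$ obeying (9) for $g$ and $-g$ respectively.

**Existence.** With $t=gw^6$, Eq. (10) gives

$$e^\Phi=\big[\alpha(t)+\tfrac12xw^2\beta(t)\big]\big[\alpha(-t)+\tfrac12yw^2\beta(-t)\big].$$

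The products $\alpha(t)\alpha(-t)$ and $\beta(t)\beta(-t)$ are even in $t$. They contribute only powers $w^m$ with $m\equiv0$ and $4$ modulo 12, respectively. The cross terms have $m\equiv2$ modulo 6. Thus $H_m=0$ for every $m\in\bar S$.

The cross terms give

$$H_{6j+2}=b_jg^j\,[x+(-1)^jy],\qquad b_0=1,\quad b_1=-720.$$

The second congruence in (12) is unchanged by $g\to-g$, so it holds for $q=x+y$. Equation (13) yields $b_{j+2}\equiv5b_j\pmod{13}$, and no $b_j$ vanishes.

Write any $J\ge2$ as $6j+2+n$ with $0\le n\le5$. For $N\ge7$, the raising rule represents $\partial^nH_{6j+2}$ by an element of $A^0_{N,J}$. This function is not identically zero when $g\ne0$ and $x$ has a pole where $y$ is regular. Hence $\Psi_J[f]\ne0$ for some member of (17).

**Absence of other solutions.** Suppose that $6,10\in S$. The equation $H_6=0$ is the stationary Sawada–Kotera equation, whose relation to a separable Hénon–Heiles system is known [18]. We show that $H_{10}=0$ selects precisely the separated solutions (17).

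Write $q_n=q^{(n)}$. From (6),

$$H_{10}=q_8+45qq_6+210q_2q_4+630q^2q_4+1575qq_2^2+3150q^3q_2+945q^5.$$

Differentiating $q_4=-15qq_2-15q^3$ gives

$$q_6=-15q_2^2-30q_1q_3+180q^2q_2-90qq_1^2+225q^4,$$

$$q_8=-60q_3^2+1530qq_2^2+360q_1^2q_2+990qq_1q_3+4050q^2q_1^2-450q^3q_2-2700q^5.$$

Substitution yields $H_{10}=-60K$, with

$$K=q_3^2+6qq_1q_3+12qq_2^2-6q_1^2q_2+30q^3q_2+18q^5=\tfrac94(\Delta'^2-4\Delta\Gamma),\tag{18}$$

where

$$\Delta=-q^2-\tfrac23q_2,\qquad\Gamma=-q_1^2-q^3-3q\Delta.$$

Take any initial data $(q,q_1,q_2,q_3)$ with $K=0$. By (18), we can choose $r,s$ with $r^2=\Delta$, $s^2=\Gamma$ and $2rs=\Delta'$. Solve $x''=-3x^2$ and $y''=-3y^2$ with the initial values

$$x,y=\tfrac12(q\pm r),\qquad x',y'=\tfrac12(q_1\pm s).$$

The two invariants are opposite, since

$$x'^2+2x^3+y'^2+2y^3=\tfrac12(q_1^2+s^2+q^3+3qr^2)=0.$$

Moreover, at the initial point,

$$(x+y)''=-\tfrac32(q^2+r^2)=q_2,\qquad(x+y)'''=-3(qq_1+rs)=q_3.$$

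Every point of the hypersurface $K=0$ thus comes from a member of (17). By uniqueness for the fourth-order equation $H_6=0$, every nonzero entire solution of $h_6=h_{10}=0$ belongs to (17).

In the coordinates $(q,q_1,\Delta,\Delta')$, the polynomial $K$ is irreducible, because $\Delta\Gamma$ is not a square. All $\partial^nH_m$ with $m\in\bar S$ vanish on $K=0$, so they are multiples of $K$. Hence $R=\mathbb C[q,q_1,q_2,q_3]/(K)$, and no nonzero element of $R$ vanishes on (17). The second part of Theorem 1 applies.

**Theorem 3.** *Let $S\subset\bar S$. For every $N\ge7$ and all $L,v$ with $L-v\ne1$, the generalized yrast energy is (3). It is attained by $Z^v\Psi_{L-v}[f]$ with $f$ from (17).*

*If $6,10\in S$, the functions (17) are the only condensates annihilated by $V_S$. If, in addition, $S$ is infinite, $N\ge N_0(S,\ell)$ and $L-v\le\ell N$, their projections span all generalized yrast states.*

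## VIII. Vortex structure of the ground states

For $g\ne0$, let $\Lambda$ be the lattice of $\sigma(z;g)$. Since $\sigma(iz;g)=i\sigma(z;-g)$, the vortices of (17) lie at

$$(a+\Lambda)\cup(b+i\Lambda).$$

These are two equal triangular lattices with a relative twist of $30^\circ$. We have $\Lambda\cap i\Lambda=\{0\}$, because $i\notin\mathbb Q(e^{2\pi i/3})$.

The vortex set has no period. Indeed, if $\tau$ preserves it, then $a+\tau+\Lambda$ meets $b+i\Lambda$ in at most one point, which forces $\tau\in\Lambda$. Likewise $\tau\in i\Lambda$, so $\tau=0$.

Let $\rho$ be the density of $\Lambda$. The function $|\sigma(z;g)|^2e^{-\pi\rho|z|^2}$ is $\Lambda$-periodic, and normalizability of (17) amounts to $2\pi\rho<1$. The particle density is then a Gaussian envelope, as for a single lattice [19], times a product of a $\Lambda$-periodic and an $i\Lambda$-periodic function. Its wave vectors lie in the rank-four, twelvefold symmetric module $\Lambda^*+i\Lambda^*$. This is the dodecagonal structure familiar from twisted bilayers [20].

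A superposition of such condensates could in principle lose this structure, so we examine the density matrices. Assume that $S$ is infinite and $\{6,10\}\subset S\subset\bar S$. Take any normalized zero modes with $L/N\to\ell$ as $N\to\infty$. Let $n_i$ be the angular momentum of particle $i$.

**No angular momentum escapes to high orbitals.** By Theorem 3, for large $N$ the states are annihilated by

$$Q=\sum_{m\in\bar S}P_m^{12}=\frac1{12}\sum_{k=0}^{11}(\zeta^{-6k}+\zeta^{-10k})U^k,\qquad\zeta=e^{i\pi/6},$$

where $U=\sum_m\zeta^mP_m^{12}$. The operator $U^k$ substitutes $z_1\to cz_1+sz_2$ and $z_2\to sz_1+cz_2$, with $c=(1+\zeta^k)/2$ and $s=1-c$.

Fix $B$, and let $\Pi$ project on $\min(n_1,n_2)\le B$ in the symmetric pair sector $n_1+n_2=n$. For $k\ne0,6$, the binomial expansion bounds the matrix elements of $\Pi U^k\Pi$ by a power of $n$ times $\max(|c|,|s|)^n$, which tends to zero. The terms $k=0,6$ contribute $1/3$. Thus $\|\Pi Q\Pi-\Pi/3\|\to0$ as $n\to\infty$.

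If $Q\psi=0$, then $\Pi\psi=\Pi(1-Q)\psi$. It follows that $\|\Pi\psi\|^2\le\frac34\|\psi\|^2$ for all $n$ beyond some $n_B$. In each such sector, both $n_1$ and $n_2$ exceed $B$ with probability at least $1/4$. Therefore

$$\langle n_1^2\rangle\le n_B^2+4\big\langle(n_1+n_2)^2\,\mathbf 1_{n_1,n_2>B}\big\rangle\le n_B^2+16\big\langle n_1^2\,\mathbf 1_{n_2>B}\big\rangle\le n_B^2+\frac{16L}{B(N-1)}\langle n_1^2\rangle.$$

The last step uses symmetry and the fact that at most $L/B$ particles have $n_i>B$. Choosing $B>32\ell$ bounds $\langle n_1^2\rangle$ uniformly for large $N$.

**The limit.** The one-body density matrices are now relatively compact in trace norm. Under this condition, the quantum de Finetti theorem [21] provides a subsequence and a probability measure $\mu$ on normalized one-body states such that

$$\gamma_N^{(p)}\to\int|f^{\otimes p}\rangle\langle f^{\otimes p}|\,d\mu(f)\tag{19}$$

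in trace norm, for every $p$-body density matrix of unit trace. Since $P_6$ and $P_{10}$ have zero expectation, almost every $f$ belongs to (17).

The second moment bound gives $\int\langle n\rangle_f\,d\mu=\ell$. The inequality $\langle n_1n_2\rangle\le L^2/[N(N-1)]$ gives $\int\langle n\rangle_f^2\,d\mu\le\ell^2$. Hence $\langle n\rangle_f=\ell$ almost everywhere.

Let $\hat a=\partial/\partial z$ be the oscillator lowering operator. Translation invariance gives $\langle\hat a_1^\dagger\hat a_2\rangle=-\langle n_1\rangle/(N-1)\to0$. The same moment bound lets us pass to the limit, so $\langle\hat a\rangle_f=0$ almost everywhere.

A member of (17) with $g=0$ is a displaced polynomial state of degree at most two. Its displacement-invariant quantity $\langle n\rangle_f-|\langle\hat a\rangle_f|^2$ is at most 2. Such members are therefore excluded when $\ell>2$.

**Theorem 4.** *Let $S$ be infinite, with $\{6,10\}\subset S\subset\bar S$. Take any normalized generalized yrast states with $v=0$, $N\to\infty$ and $L/N\to\ell>2$. Every subsequence has a further subsequence obeying (19), with $\mu$ concentrated on the dodecagonal vortex quasicrystals (17), $g\ne0$. These condensates are centered in the trap and have angular momentum $\ell$ per particle.*

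## IX. Particular interactions

*Contact, Gaussian and Coulomb forces.* For these forces, all $\lambda_m$ with $m\ge4$ are positive [5], so $m_*=6$. In the range of Theorem 2, the linear law holds precisely for $J\le N$, with a unique ground state.

*Finite extensions.* If $\lambda_6=\lambda_8=0$, while $\lambda_4,\lambda_{12}>0$, the law extends to $J=N+6$. Each further step in (16) imposes two more linear conditions on the potential.

*A smooth potential solvable at all angular momenta.* For $\operatorname{Re}(1/\theta)>1$, Eq. (1) shows that

$$G_\theta(r)=\theta^{-1}\exp[-(1/\theta-1)r^2/2]$$

has $u_m=\theta^m$. For $0<\theta<1/2$, consider

$$V(r)=\tfrac13G_\theta(r)+\tfrac23\operatorname{Re}\big[e^{2\pi i/3}G_{\theta e^{i\pi/3}}(r)\big].$$

Its even pseudopotentials are $\theta^m$ for $m\equiv4\pmod6$ and zero otherwise, so $m_*=\infty$. Adding a pair potential $-\epsilon r^2$ leaves $S$ unchanged and sets $u_0-u_2=4\epsilon$.

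*Quasicrystal-forming interactions.* The simplest is $V_S=\sum_{i<j}(P_6^{ij}+P_{10}^{ij})$, a zero-range interaction of the type used in [11]. Theorem 3 gives its entire yrast line for $N\ge7$ and all its zero-energy condensates. For $\lambda_m=\theta^m$ on $\bar S$, with $0<\theta<1$, the completeness statement and Theorem 4 apply as well. These interactions are defined by their pseudopotentials; we do not claim that they come from a bounded $V(r)$.

## X. Conclusion

We have extended the exact solution for rotating trapped bosons beyond $L=N$. For infinite $S$, large $N$ and bounded $L/N$, the states obeying the linear law are determined by Hirota's differential equations. For $\lambda_4>0$, this gives the exact range of the law, the degeneracies and the wave functions. A second class of isotropic two-body interactions has an exactly linear yrast line at all angular momenta, and its large-$N$ ground states with $L/N>2$ are vortex quasicrystals.

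The two classes solvable at all $L$ are special, since they require infinitely many $\lambda_m$ to vanish. For contact forces at $L>N$, our results place the yrast energy strictly above the linear law in the stated range, but do not evaluate it. The threshold $N_0$ comes from a finiteness argument and is not explicit. It would be interesting to estimate it and to extend completeness to $L$ of order $N^2$.

## References

[1] N. K. Wilkin, J. M. F. Gunn and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998).

[2] B. Mottelson, Phys. Rev. Lett. **83**, 2695 (1999).

[3] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999).

[4] R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000); A. D. Jackson and G. M. Kavoulakis, Phys. Rev. Lett. **85**, 2854 (2000); T. Papenbrock and G. F. Bertsch, J. Phys. A **34**, 603 (2001).

[5] M. S. Hussein and O. K. Vorov, arXiv:cond-mat/0112494; Phys. Rev. A **65**, 035603 (2002).

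[6] O. K. Vorov, M. S. Hussein and P. Van Isacker, Phys. Rev. Lett. **90**, 200402 (2003).

[7] N. R. Cooper, Adv. Phys. **57**, 539 (2008).

[8] M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009).

[9] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **79**, 063626 (2009).

[10] L.-J. He, F. Maucher and Y.-C. Zhang, arXiv:2607.10141; P.-A. Graham, F. Gaggioli and L. Fu, arXiv:2605.06302.

[11] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[12] A. V. Stoyanovsky and B. L. Feigin, Funct. Anal. Appl. **28**, 55 (1994); T. S. Jackson, N. Read and S. H. Simon, arXiv:1303.4716; L. Chen and A. Seidel, arXiv:1409.3569.

[13] R. Hirota, *The Direct Method in Soliton Theory* (Cambridge, 2004).

[14] J. F. Ritt, *Differential Algebra* (AMS, 1950); A. Seidenberg, Amer. J. Math. **89**, 22 (1967).

[15] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Ch. XX.

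[16] J. C. Eilbeck and V. Z. Enolskii, J. Phys. A **33**, 791 (2000).

[17] H. Larson and G. Smith, Int. J. Number Theory **10**, 1501 (2014); R. Scherer, arXiv:1904.04509.

[18] A. P. Fordy, Physica D **52**, 204 (1991); C. Verhoeven, M. Musette and R. Conte, arXiv:nlin/0112030.

[19] T.-L. Ho, Phys. Rev. Lett. **87**, 060403 (2001).

[20] P. Stampfli, Helv. Phys. Acta **59**, 1260 (1986); S. J. Ahn *et al.*, Science **361**, 782 (2018).

[21] E. Størmer, J. Funct. Anal. **3**, 48 (1969); R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Geb. **33**, 343 (1976); M. Lewin, P. T. Nam and N. Rougerie, Adv. Math. **254**, 570 (2014), Sec. 2.
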